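# Multiplier Ideals, $V$-Filtration, and Logarithmic Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of N. Budur and M. Saito identifying the multiplier ideals of a divisor with the filtration induced by the $V$-filtration. It applies equally to smooth algebraic varieties and to complex manifolds. Hodge modules, holonomicity and the direct image theorems for $\mathcal D$-modules are not used. They are replaced by Cartan's homotopy formula and the coherence of the higher direct images of a vector bundle.

## Introduction

Let $D$ be the divisor of zeros of a function $f$ on $X$, where $X$ is either a smooth complex algebraic variety or a complex manifold, of dimension $n$. Two decreasing filtrations of $\mathcal O_X$ indexed by $\mathbb Q$ are attached to it. The first consists of the multiplier ideals $\mathcal J(\alpha D)$, see (1.1). The numbers $\alpha$ at which it drops are the jumping coefficients. The second is
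$$V^\alpha\mathcal O_X=\{g\in\mathcal O_X: g\otimes 1\in V^\alpha\mathcal B_f\},$$
where $V$ is the filtration of B. Malgrange [21] and M. Kashiwara [17] on $\mathcal B_f=\mathcal O_X\otimes_{\mathbb C}\mathbb C[\partial_t]$, see (2.1). Our purpose is to reprove the main theorem of [2]:

**0.1. Theorem** (Budur, Saito). *For every $\alpha\in\mathbb Q$ and $0<\varepsilon\ll1$,*
$$\mathcal J(\alpha D)=V^{\alpha+\varepsilon}\mathcal O_X,\qquad V^\alpha\mathcal O_X=\mathcal J((\alpha-\varepsilon)D).$$
*In particular, $V^\alpha\mathcal O_X=\mathcal J(\alpha D)$ unless $\alpha$ is a jumping coefficient.*

As usual, $\varepsilon$ is chosen locally in the analytic case. We compare both filtrations with a functional equation. Let $S_\alpha$ be the set of nonzero polynomials in $\mathbb C[s]$ all of whose roots are rational and $<-\alpha$. Then (0.1) follows from

**0.2. Theorem.** *For $x\in X$, $g\in\mathcal O_{X,x}$ and a rational number $\alpha\ge0$, the following are equivalent:*

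(a) $g\in\mathcal J(\alpha D)_x$.

(b) *For every $k\in\mathbb N$ there is $b\in S_\alpha$ such that $b(s)\,gf^s\in\mathcal D_{X,x}[s]f^{s+k}$.*

(c) $g\in V^{>\alpha}\mathcal O_{X,x}$.

The equivalence of (b) and (c) is formal, and is a variant of C. Sabbah's description of $V$ by $b$-functions [22]. The implication (b) ⇒ (a) is the integration by parts argument of J. Kollár [18], also used in [9] and [8]. We include both proofs. The difficulty lies in (a) ⇒ (b), and this is the step we simplify.

The proof of (0.1) in [2] rests on the strictness of direct images of Hodge modules, as does its multivariate extension in [5]. The closest earlier work is the proof of B. Dirks and M. Mustață [8] in the algebraic case, see also [3]. Following Kashiwara [16] and B. Lichtin [20], they push a $\mathcal D$-module forward from a resolution and estimate the characteristic variety of the result. An isotropy theorem then shows that a certain quotient is holonomic. In recent extensions of this method, J. Lee [19] replaces holonomicity by a coherence theorem for direct images over rings attached to $V$, while W. Guo and F. Xiang [13] use direct images of minimal extensions of relative $\mathcal D$-modules.

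Our proof of (a) ⇒ (b) uses no theorem about $\mathcal D$-modules. On a resolution we take the logarithmic de Rham complex twisted by $f^se^{\xi\cdot z}$, where $z$ is a coordinate system on $X$ and $\xi$ is a set of indeterminates. Two short lemmas show that $g\,dz$ is cohomologous to a top-degree form divisible by $f^k$. Substituting $-\partial/\partial z$ for $\xi$ in this form gives the operator required in (b).

The following known results are obtained at the same time. The integers $m_i,k_i$ are the numerical data of the resolution, see (1.1).

**0.3. Corollary.** (i) (Kashiwara [16], Lichtin [20]) *The local $b$-function $b_{f,x}$ exists, and its roots have the form $-(k_i+1+\ell)/m_i$ with $\ell\in\mathbb N$.*

(ii) (Ein, Lazarsfeld, Smith, Varolin [9]) *If $\alpha\in(0,1]$ is a jumping coefficient at $x$, then $b_{f,x}(-\alpha)=0$.*

Sect. 1 fixes the notation for multiplier ideals and proves (b) ⇒ (a). Sect. 2 lists the properties of $V$ and proves (b) ⇔ (c). Sect. 3 treats the logarithmic complexes and completes the proofs. All assertions are local, so we fix $x\in X$ and shrink $X$ around $x$ when necessary.

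## 1. Multiplier Ideals

**1.1.** Let $z_1,\dots,z_n$ be coordinates on $X$ (étale coordinates in the algebraic case). Put $\partial_l=\partial/\partial z_l$ and $dz=dz_1\wedge\dots\wedge dz_n$. By [15] there is a projective morphism $\pi:X'\to X$, with $X'$ smooth, which is an isomorphism over $U=X\setminus D$ and satisfies
$$\pi^*D=\textstyle\sum_i m_iE_i,\qquad m_i>0,$$
where $E=\sum_iE_i$ is a simple normal crossing divisor with finitely many components. Let $k_i$ be the order of $\pi^*dz$ along $E_i$. We denote functions and forms on $X$ and their pull-backs by the same letters. By Hartogs' theorem, $\pi_*\omega_{X'}=\omega_X$.

For $\alpha\ge0$ the multiplier ideal is given by
$$\mathcal J(\alpha D)\,dz=\pi_*\,\omega_{X'}\bigl(-\textstyle\sum_i\lfloor\alpha m_i\rfloor E_i\bigr),\tag{1.1.1}$$
and it equals $\mathcal O_X$ for $\alpha\le0$. If $m$ is a common multiple of the $m_i$, it is constant on each interval $j/m\le\alpha<(j+1)/m$ with $j\in\mathbb Z$.

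We recall the standard analytic description for $\alpha\ge 0$:
$$g\in\mathcal J(\alpha D)_x\iff |g|^2|f|^{-2\alpha}\ \text{is integrable near }x.\tag{1.1.2}$$
Indeed, since $\pi$ is proper, the change of variables formula reduces this to a statement at the points of $\pi^{-1}(x)$. There, for $h$ holomorphic, $|h|^2\prod_i|y_i|^{-2\alpha m_i}$ is locally integrable exactly when $\prod_iy_i^{\lfloor\alpha m_i\rfloor}$ divides $h$, where $y_i$ is a coordinate defining $E_i$. In particular, (1.1.1) does not depend on $\pi$.

**1.2. Proposition.** *In (0.2), condition* (b) *implies* (a).

*Proof.* Suppose $g\notin\mathcal J(\alpha D)_x$. Let $c$ be the least number with $g\notin\mathcal J(cD)_x$, so that $0<c\le\alpha$. Take $k\ge2c$, and write
$$b(s)gf^s=P(s)f^{s+k}\quad\text{with }b\in S_\alpha,\ P\in\mathcal D_{X,x}[s].$$
Choose a classical coordinate neighborhood $W$ of $x$ on which this identity holds and $g$ is a section of $\mathcal J((c-1/m)D)$. Then $|g|^2|f|^{-2\beta}$ is locally integrable on $W$ for all $\beta<c$.

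Replace $s$ by $\sigma\in\mathbb C$ and multiply by $\bar g\bar f^{\sigma}$, which commutes with $P(\sigma)$. On $W\setminus D$ this gives
$$b(\sigma)|g|^2|f|^{2\sigma}=P(\sigma)\bigl(\bar gf^k|f|^{2\sigma}\bigr).$$
Let $\varphi\in C_c^\infty(W)$ be nonnegative and equal to $1$ near $x$. For $\operatorname{Re}\sigma\gg0$ we may integrate by parts:
$$b(\sigma)\int_W\varphi\,|g|^2|f|^{2\sigma}=\int_W\bigl({}^tP(\sigma)\varphi\bigr)\,\bar gf^k|f|^{2\sigma},\tag{1.2.1}$$
where ${}^tP$ is the transposed operator. Both sides are holomorphic for $\operatorname{Re}\sigma>-c$, so (1.2.1) holds on this half-plane.

Let $\sigma$ decrease to $-c$ along the real axis. The right-hand side stays bounded because $k\ge2c$, and $b(-c)\ne0$ because $c\le\alpha$. By Fatou's lemma, $\varphi|g|^2|f|^{-2c}$ is integrable. By (1.1.2) this contradicts the choice of $c$. ∎

## 2. $V$-Filtration

**2.1.** The module $\mathcal B_f$ is the direct image of $\mathcal O_X$ under the graph embedding $X\to X\times\mathbb C$, where $t$ is the coordinate of $\mathbb C$. We regard it as a sheaf on $X$ and put $s=-\partial_tt$. Following [21], we identify $\mathcal B_{f,x}$ with a submodule of $M=\mathcal O_{X,x}[f^{-1}][s]f^s$ by
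$$h\otimes\partial_t^j\longmapsto(-1)^js(s-1)\cdots(s-j+1)\,hf^{s-j}.$$
Thus $g\otimes1$ becomes $gf^s$, vector fields act by formal differentiation, and $t\bigl(h(s)f^s\bigr)=h(s+1)f^{s+1}$.

Write $V^\beta=V^\beta\mathcal B_{f,x}$. By definition ([17], [21]) this filtration is decreasing and exhaustive, and it is constant on the intervals $(j-1)/m'<\beta\le j/m'$ for some positive integer $m'$, which can be chosen uniformly near $x$. Put $V^{>\beta}=V^{\beta+\varepsilon}$ and $\operatorname{Gr}_V^\beta=V^\beta/V^{>\beta}$. Of the other defining properties we need only the following:

(i) Each $V^\beta$ is a finitely generated module over the ring generated by $\mathcal D_{X,x}$, $s$ and $t$.

(ii) $tV^\beta\subset V^{\beta+1}$, with equality for $\beta>0$.

(iii) $s+\beta$ is locally nilpotent on $\operatorname{Gr}_V^\beta$.

For $k\in\mathbb Z$ put $M_k=\mathcal D_{X,x}[s]f^{s+k}$. These submodules decrease with $k$, their union is $M$, and $tM_k=M_{k+1}$.

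**2.2. Proposition.** *In (0.2), conditions* (b) *and* (c) *are equivalent.*

*Proof.* By (i) we have $V^1\subset M_{-r}$ for some $r\in\mathbb N$. Increasing $r$, we may also assume $f^s\in V^{-r}$. Applying powers of $t$ and using (ii), we get
$$V^{k+r+1}\subset M_k\subset V^{k-r}\quad\text{for }k\in\mathbb N.\tag{2.2.1}$$

Assume (c). Applying (iii) to the finitely many jumps $\beta$ with $\alpha<\beta<k+r+1$, we find $b\in S_\alpha$ with $b(s)gf^s\in V^{k+r+1}\subset M_k$. This is (b).

Assume (b). Taking $k>\alpha+r$, we find $b\in S_\alpha$ with $b(s)gf^s\in V^{>\alpha}$. For $\beta\le\alpha$ the polynomial $b$ is prime to $s+\beta$, so it acts injectively on $\operatorname{Gr}_V^\beta$ by (iii). Hence $gf^s\in V^{>\alpha}$. ∎

## 3. Logarithmic Complexes

**3.1.** With the notation of (1.1), fix a divisor $G=\sum_ia_iE_i$ with integers $a_i\ge1$. Let $S\subset\mathbb C[s]$ be the multiplicative set generated by the polynomials
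$$m_is+j\qquad(j\in\mathbb Z,\ j\ge a_i).\tag{3.1.1}$$
Put $A=S^{-1}\mathbb C[s]$, and let $\xi=(\xi_1,\dots,\xi_n)$ be indeterminates. For a divisor $G'\ge G$ supported on $E$, define a complex of sheaves on $X'$ by
$$K_{G'}^p=\Omega_{X'}^p(\log E)(-G')\otimes_{\mathbb C}A[\xi],\qquad
\nabla=d+\Bigl(s\frac{df}{f}+\sum_l\xi_l\,dz_l\Bigr)\wedge.\tag{3.1.2}$$
The form in parentheses is closed and logarithmic, so $\nabla$ is well defined and $\nabla^2=0$. Put $K=K_G$. For $k\in\mathbb N$ we have the subcomplex $f^kK=K_{G+k\pi^*D}$. Let
$$H_k=\bigl(R^n\pi_*(f^kK)\bigr)_x$$
be the stalk of its $n$-th hyperdirect image.

We use two standard facts about the proper map $\pi$. First, $R^q\pi_*$ takes coherent $\mathcal O$-modules to coherent $\mathcal O$-modules ([14], III.8.8; [12], Ch. 10). Second, $R^q\pi_*$ commutes with direct sums, because sheaf cohomology on a noetherian space or a compact Hausdorff space does ([14], III.2.9; [11], II.4.12).

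**3.2. Lemma.** *The inclusion $f^kK\to K$ is a quasi-isomorphism for every $k\in\mathbb N$. Hence $H_{k'}\to H_k$ is bijective for $k'\ge k$.*

*Proof.* It suffices to show that $Q=K_{G'}/K_{G'+E_i}$ is acyclic for every $G'\ge G$ and every $i$. This complex is supported on $E_i$. Near a point of $E_i$, take coordinates with $E_i=\{y_1=0\}$ and $E=\{y_1\cdots y_r=0\}$. Let $y^e=y_1^{e_1}\cdots y_r^{e_r}$ be an equation of $G'$, so that $e_1\ge a_i$.

Let $\iota$ be the contraction with $\theta=y_1\partial/\partial y_1$. It is $\mathcal O_{X'}$-linear and preserves logarithmic forms, so it acts on $Q$. Let $h\in\mathcal O_{X'}$, and let $\eta$ be a wedge product of some of the forms $dy_j/y_j$ $(j\le r)$ and $dy_j$ $(j>r)$. Cartan's formula gives
$$(\nabla\iota+\iota\nabla)(hy^e\eta)=\Bigl(\theta h+e_1h+s\frac{\theta f}{f}h+\sum_l\xi_l(\theta z_l)h\Bigr)y^e\eta.\tag{3.2.1}$$
Here $\theta h$ and $\theta z_l$ are divisible by $y_1$. Moreover $\theta f/f\equiv m_i \pmod{y_1}$, since $f$ is a monomial times a unit. So $\nabla\iota+\iota\nabla$ acts on $Q$ as $m_is+e_1$, which is invertible in $A$. Therefore $Q$ is acyclic. ∎

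**3.3. Lemma.** *The natural map $(\pi_*f^kK^n)_x\to H_k$ is surjective for every $k\in\mathbb N$.*

*Proof.* The hypercohomology spectral sequence
$$E_1^{p,q}=\bigl(R^q\pi_*(f^kK^p)\bigr)_x\Longrightarrow\bigl(R^{p+q}\pi_*(f^kK)\bigr)_x$$
gives a filtration $H_k=F^0H_k\supset\dots\supset F^nH_k$, compatible with the maps $H_{k'}\to H_k$. The quotient $F^pH_k/F^{p+1}H_k$ is naturally a subquotient of $E_1^{p,n-p}$, and $F^nH_k$ is the image of $(\pi_*f^kK^n)_x$.

For $p<n$ the sheaf $R^{n-p}\pi_*\bigl(\Omega^p_{X'}(\log E)(-G)\bigr)$ is coherent and vanishes on $U$. By the Nullstellensatz, some power $f^N$ kills its stalk at $x$. We take $N$ to work for all $p<n$. As $K^p$ is a direct sum of copies of $\Omega^p_{X'}(\log E)(-G)$, the function $f^N$ also kills $(R^{n-p}\pi_*K^p)_x$.

The inclusion of $\mathcal O_{X'}$-modules $f^{k+N}K^p\to f^kK^p$ is isomorphic to multiplication by $f^N$ on $K^p$. It therefore induces zero on $E_1^{p,n-p}$ for $p<n$. Consequently, for every $k$,
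$$H_{k+N}\to H_k\quad\text{maps }F^p\text{ into }F^{p+1}\qquad(p<n).$$
After $n$ such steps we see that the image of $H_{k+nN}\to H_k$ lies in $F^nH_k$. This map is surjective by (3.2), so $F^nH_k=H_k$. ∎

**3.4. Proposition.** *Let $g\in\mathcal O_{X,x}$ satisfy $g\,dz\in(\pi_*\omega_{X'}(E-G))_x$. Then for every $k\in\mathbb N$ there is $b\in S$ such that $b(s)gf^s\in\mathcal D_{X,x}[s]f^{s+k}$.*

*Proof.* We have $K^n=\omega_{X'}(E-G)\otimes_{\mathbb C}A[\xi]$, so $g\,dz$ has a class in $H_0$. By (3.2) and (3.3), this class is also represented by an element of
$$(\pi_*f^kK^n)_x\subset f^k\mathcal O_{X,x}\,dz\otimes_{\mathbb C}A[\xi],$$
where the inclusion holds because $G\ge E$. Clearing denominators, we get $b\in S$ and finitely many $h_\nu\in\mathcal O_{X,x}[s]$ $(\nu\in\mathbb N^n)$ such that
$$b(s)g\,dz-\textstyle\sum_\nu f^kh_\nu\,\xi^\nu dz\tag{3.4.1}$$
has class zero in $H_0$. After shrinking $X$, it defines the zero section of $R^n\pi_*K$. Since $\pi$ is an isomorphism over $U$, the form (3.4.1) is locally $\nabla$-exact on $U$.

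On $U$ define an $A$-linear morphism of sheaves
$$\rho:K^n|_U\to(\mathcal O_U\otimes_{\mathbb C}A)f^s,\qquad \rho(h\,\xi^\nu dz)=(-\partial)^\nu(hf^s).$$
It vanishes on exact forms. Indeed, if $\eta_l$ is the contraction of $dz$ with $\partial_l$, then
$$\nabla(h\,\xi^\nu\eta_l)=\Bigl(\partial_lh+s\frac{\partial_lf}{f}h\Bigr)\xi^\nu dz+h\,\xi_l\xi^\nu dz,$$
and $\rho$ sends the two terms to $(-\partial)^\nu\partial_l(hf^s)$ and its negative.

Applying $\rho$ to (3.4.1), we obtain on $U$
$$b(s)gf^s=\textstyle\sum_\nu(-\partial)^\nu\bigl(h_\nu f^{s+k}\bigr).\tag{3.4.2}$$
Both sides are sections of $\mathcal O_X[f^{-1}][s]f^s$, and $U$ is dense. So (3.4.2) also holds at $x$. ∎

**3.5. Proof of Theorems (0.2) and (0.1).** By (1.2) and (2.2), only the implication (a) ⇒ (b) of (0.2) remains. Take $a_i=\lfloor\alpha m_i\rfloor+1$. By (1.1.1), condition (a) is then the hypothesis of (3.4). Since $a_i>\alpha m_i$, the polynomials (3.1.1) belong to $S_\alpha$. Thus (3.4) gives (b), and (0.2) is proved.

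We now have $\mathcal J(\alpha D)=V^{>\alpha}\mathcal O_X$ for $\alpha\ge0$. The case $\alpha=0$ gives $V^{>0}\mathcal O_X=\mathcal O_X$, so the equality also holds for $\alpha<0$. Since $V^{>\alpha}=V^{\alpha+\varepsilon}$ and $V^\alpha=V^{>\alpha-\varepsilon}$, the two formulas of (0.1) follow. If $\alpha$ is not a jumping coefficient, then $\mathcal J((\alpha-\varepsilon)D)=\mathcal J(\alpha D)$, which gives the last assertion. ∎

**3.6. Proof of Corollary (0.3).** By definition, $b_{f,x}$ is the monic generator of the ideal $\{b\in\mathbb C[s]:b(s)f^s\in M_1\}$. Assertion (i) follows from (3.4) with $g=1$, $a_i=k_i+1$ and $k=1$.

For (ii), Theorem (0.1) provides $g$ with $gf^s\in V^\alpha\setminus V^{>\alpha}$. Since $f^s\in V^{>0}$, we have
$$b_{f,x}(s)gf^s\in M_1\subset V^{>1}\subset V^{>\alpha}.$$
So $b_{f,x}(s)$ is not injective on $\operatorname{Gr}_V^\alpha$, and $b_{f,x}(-\alpha)=0$ by (2.1)(iii). ∎

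**3.7. Remarks.** (i) For $f=z$ on $\mathbb C$ and $G=E$, the relation behind (3.4.1) is $\nabla z=(s+1)dz+z\xi\,dz$. The map $\rho$ turns it into $(s+1)z^s=\partial z^{s+1}$.

(ii) Descending a functional equation from a resolution is Kashiwara's idea [16], and the use of top-degree forms for this purpose is Lichtin's [20]. The complex $K$ is a coordinate form of the complex that computes a $\mathcal D$-module direct image, with $\mathcal O_{X'}[\xi]$ in place of $\pi^*\mathcal D_X$. Related logarithmic complexes are used for nearby cycles in [4]. The simplification comes from (3.3), which makes it unnecessary to put a $\mathcal D$-module structure on $H_k$ or to prove that it is finitely generated.

(iii) Lemma (3.2) is the classical residue argument for logarithmic connections, see [7], II.3 and [10], §2. The principle behind (3.3) is that the inverse system $\{f^k\mathcal F\}_k$, for $\mathcal F$ coherent, is insensitive to modifications over $D$. It goes back to Deligne [6]. Inverting polynomials in $s$ in order to compare the modules $\mathcal D_X[s]f^{s+k}$ is a device of Beilinson and Bernstein, see [1].
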